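\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\E{\mathbb{E}}
\newcommand\Prb{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand\sdiff{\mathbin{\triangle}}
\newcommand\id{\mathbbm{1}}
\newcommand\U{{\textstyle\bigcup_i}}
\newcommand\bA{\mathbf{A}}
\newcommand\bB{\mathbf{B}}

\title{A Short Proof of the Inequality for Random Translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balister, Bollob\'as, Leader and Tiba proved that, among sets $A$ and $B$ of given volumes
in~$\R^d$, balls minimize the expected volume of the sum of $A$ with $n$ random points of~$B$.
We give a short proof from first principles. On the line, we replace each random translate by
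another random set that covers points with the same probabilities, and the theorem becomes the
statement that a union is at least as large as its largest member. Steiner symmetrization then
gives all dimensions. The same idea proves the corresponding theorem in the torus, with no
symmetrization at all.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be subsets of $\R^d$ of prescribed volumes. The Brunn--Minkowski inequality
tells us how small $A+B$ can be. Balister, Bollob\'as, Leader and Tiba~\cite{BBLT} asked how
small $A+\{b_1,\dots,b_n\}$ can be on average, when the $b_i$ are independent uniform points
of~$B$, and showed that the minimum is attained by balls. The purpose of this paper is to give
a simpler proof of their theorem.

It costs nothing to let the sets depend on~$i$. For $\bA=(A_1,\dots,A_n)$ and
$\bB=(B_1,\dots,B_n)$, write
\[
 V(\bA,\bB)=\E\,|\U(A_i+b_i)|,
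\]
where $b_1,\dots,b_n$ are independent and $b_i$ is uniform in~$B_i$.

\begin{thm}[\cite{BBLT}]\label{balls}
 Let $d,n\ge1$, and let $A_1,\dots,A_n,B_1,\dots,B_n\subseteq\R^d$ have finite positive
 measure. If $A_i'$ and $B_i'$ are the balls centred at the origin with $|A_i'|=|A_i|$ and
 $|B_i'|=|B_i|$, then
 \[
  V(\bA,\bB)\ge V(\bA',\bB').
 \]
\end{thm}

The main theorem of~\cite{BBLT} is the case in which every $A_i$ is $A$ and every $B_i$ is~$B$;
the centres of the two balls are then immaterial. The same paper contains a companion result
for the torus $\T^d=(\R/\Z)^d$. Call $I\times\T^{d-1}$ a \emph{centred band} if $I$ is an arc
centred at~$0$, possibly empty or the whole circle.

\begin{thm}[\cite{BBLT}]\label{bands}
 Let $d,n\ge1$, and let $A_1,\dots,A_n,B_1,\dots,B_n\subseteq\T^d$ have positive measure.
 If $A_i'$ and $B_i'$ are centred bands with $|A_i'|=|A_i|$ and $|B_i'|=|B_i|$, then
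 \[
  V(\bA,\bB)\ge V(\bA',\bB').
 \]
\end{thm}

We know of two earlier proofs of Theorem~\ref{balls}, both in~\cite{BBLT}. The first starts
from Pollard's theorem~\cite{Pol} in~$\Z_p$, deduces a discrete version of the theorem by
rearrangement and majorization, transfers this to the circle by approximation, and ends with
Steiner symmetrization and a convergence theorem of Vol\v{c}i\v{c}~\cite{Vol}. The second,
for a single pair $A,B$, is contained in the stability argument of \cite[Section~8]{BBLT}.
There the Riesz--Sobolev inequality in $\R^d$ shows that $\id_A*\id_B$ is majorized by
$\id_{A'}*\id_{B'}$, and an argument of Hardy--Littlewood--P\'olya type compares the integrals
of a concave function of the two convolutions. (See Wang and Madiman~\cite{WM} for this method
in general.) That deduction is short, but the difficulty now lies in the Riesz--Sobolev
inequality, whose standard proof requires an inequality for three sets on the line, followed
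once more by Steiner symmetrization and a convergence theorem.

Our proof uses neither Pollard's theorem nor the Riesz--Sobolev inequality, and has no
majorization or discretization step. Steiner symmetrization remains, but the convergence
we need takes only a few lines and no compactness.

The \emph{coverage function} of a random set $X$ is $p(x)=\Prb(x\in X)$. If $X_1,\dots,X_n$ are
independent random sets with coverage functions $p_1,\dots,p_n$, then by Fubini's theorem
(as in Robbins~\cite{Rob})
\begin{equation}\label{cover}
 \E\,|\U X_i|=\int\Big(1-\prod_i\big(1-p_i(x)\big)\Big)\,dx.
\end{equation}
If $b$ is uniform in~$B$, then $A+b$ has coverage function $\id_A*\id_B/|B|$. So we are free to
replace $A+b$ by any other random set with this coverage function, whether or not it is a
translate of~$A$. On the line, the following identity provides a replacement for which the
trivial bound $|\U X_i|\ge\max_i|X_i|$ is sharp.

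\begin{thm}\label{hooks}
 Let $A,B\subseteq\R$ have finite measure, and let $m=\min(|A|,|B|)$. There is a measurable
 family of sets $E_t=E_t(A,B)$, $0<t<m$, such that
 \[
  |E_t|=|A|+|B|-2t\qquad\text{and}\qquad
  \id_A*\id_B=\int_0^m\id_{E_t}\,dt\quad\text{almost everywhere}.
 \]
 If $A$ and $B$ are intervals centred at\/~$0$, then so is every $E_t$.
\end{thm}

To prove this we cut $A\times B$ into L-shaped hooks. This is the continuous form of the
symmetric chain decomposition of a product of two chains, due to de~Bruijn, Tengbergen and
Kruyswijk~\cite{BTK}, and the outermost hook is the usual proof that $|A+B|\ge|A|+|B|$.
Sperner theory has been used to prove majorization for convolutions on $\Z$ by Madiman, Wang
and Woo~\cite{MWW}, and cutting sets off at their quantiles goes back to Riesz~\cite{Rie};
see also Christ~\cite{Chr}. What we add is the use of the hooks themselves as random sets
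in~\eqref{cover}.

Section~\ref{s:line} proves Theorem~\ref{hooks} and settles the case $d=1$, and
Section~\ref{s:balls} completes the proof of Theorem~\ref{balls}. Section~\ref{s:bands}, which
does not depend on these two sections, treats the torus. We end with two questions.
We do not reprove the stability theorems of~\cite{BBLT}, or its theorem in~$\Z_p$.

Throughout, $|\cdot|$ is Lebesgue measure in the appropriate dimension. Null sets do not
affect $V$ or convolutions, so we take all sets to be Borel. A family of sets $E_t$ is
\emph{measurable} if $\{(x,t):x\in E_t\}$ is Borel; each of our random sets is a measurable
family evaluated at a random parameter. For $X\subseteq\R^d$ we write $X'$ for the closed ball
of volume $|X|$ centred at the origin, taken to be empty if $|X|=0$.

\section{Proof of Theorem~\ref{hooks}}\label{s:line}

\begin{proof}[Proof of Theorem~\ref{hooks}]
We may assume $m>0$. We parametrize $A$ by length from the left, and $B$ by length from the
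right. That is, for $0<r<|A|$ and $0<s<|B|$, put
\[
 \alpha(r)=\min\{x:|A\cap(-\infty,x]|=r\},\qquad
 \beta(s)=\max\{x:|B\cap[x,\infty)|=s\}.
\]
We have $\alpha(r)\le x$ if and only if $r\le|A\cap(-\infty,x]|$. Hence $\alpha$ carries Lebesgue
measure on $(0,|A|)$ to Lebesgue measure on~$A$, and that on $(t,|A|)$ to that on
$A^t=A\cap[\alpha(t),\infty)$. In the same sense $\beta$ carries $(0,|B|)$ to~$B$, and $(t,|B|)$
to $B^t=B\cap(-\infty,\beta(t)]$. Define
\[
 E_t=\big(A^t+\beta(t)\big)\cup\big(\alpha(t)+B^t\big).
\]
This family is measurable, as $\alpha$ and $\beta$ are monotone. The two pieces of $E_t$ lie
on opposite sides of $\alpha(t)+\beta(t)$, so they share at most one point, and
$|E_t|=(|A|-t)+(|B|-t)$.

Now cut the rectangle $(0,|A|)\times(0,|B|)$ into the hooks $\min(r,s)=t$. For any Borel
set~$C$,
\begin{align*}
 \int_C\id_A*\id_B
 &=\int_0^{|A|}\!\!\int_0^{|B|}\id_C\big(\alpha(r)+\beta(s)\big)\,ds\,dr\\
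 &=\int_0^m\bigg(\int_t^{|A|}\id_C\big(\alpha(r)+\beta(t)\big)\,dr
   +\int_t^{|B|}\id_C\big(\alpha(t)+\beta(s)\big)\,ds\bigg)dt
 =\int_0^m|C\cap E_t|\,dt,
\end{align*}
which proves the identity. Finally, if $A$ and $B$ are centred intervals, then
$\alpha(t)=t-|A|/2$ and $\beta(t)=|B|/2-t$, and the two pieces join to form an interval with
endpoints $\pm\frac12(|A|+|B|-2t)$.
\end{proof}

\begin{cor}\label{line}
 Theorem~\ref{balls} holds for $d=1$, even if some of the $A_i$ have measure zero.
\end{cor}
\begin{proof}
Put $E_t(A,B)=\emptyset$ for $t\ge\min(|A|,|B|)$. Choose independent $t_i$, uniform in
$(0,|B_i|)$, and let $X_i=E_{t_i}(A_i,B_i)$ and $Y_i=E_{t_i}(A'_i,B'_i)$. By
Theorem~\ref{hooks}, these have coverage functions $\id_{A_i}*\id_{B_i}/|B_i|$ and
$\id_{A'_i}*\id_{B'_i}/|B'_i|$ almost everywhere. Also $|X_i|=|Y_i|$, and the $Y_i$ are nested,
since each is a centred interval or empty. So by~\eqref{cover},
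\[
 V(\bA,\bB)=\E\,|\U X_i|\ \ge\ \E\max_i|X_i|=\E\max_i|Y_i|=\E\,|\U Y_i|=V(\bA',\bB').
 \qedhere
\]
\end{proof}

\section{Derivation of Theorem~\ref{balls}}\label{s:balls}

Let $d\ge2$, and let $K\subseteq\R^d$ be a closed ball centred at the origin. For $X\subseteq K$
and $v\ne0$, the \emph{Steiner symmetral} $S_vX$ meets each line $\ell$ parallel to $v$ in the
closed segment of length $|X\cap\ell|$ centred on~$v^\perp$, or in the empty set if this length
is zero. It is a Borel subset of $K$ of volume~$|X|$. We apply $S_v$ to a tuple of sets term by
term. The first lemma is the usual conditioning on sections, as in \cite[Section~4]{BBLT}.

\begin{lem}\label{steiner}
 If the $A_i$ and $B_i$ are subsets of $K$ of positive measure, then
 $V(S_v\bA,S_v\bB)\le V(\bA,\bB)$ for every $v\ne0$.
\end{lem}
\begin{proof}
Take $v$ along the first axis of $\R\times\R^{d-1}$, and write $X(u)=\{z:(z,u)\in X\}$ and
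$b_i=(z_i,u_i)$. Then $u_i$ has density $|B_i(u)|/|B_i|$. Given $u_1,\dots,u_n$, the $z_i$ are
independent and uniform in the sets $B_i(u_i)$, which almost surely have positive length.
By Fubini's theorem,
\[
 V(\bA,\bB)=\E\int_{\R^{d-1}}V\Big(\big(A_i(u-u_i)\big)_{i\le n},\big(B_i(u_i)\big)_{i\le n}\Big)\,du.
\]
Symmetrization does not change the distribution of $(u_1,\dots,u_n)$, and it replaces each
section by the centred interval of the same length. By Corollary~\ref{line}, the integrand does
not increase.
\end{proof}

Next we choose directions that move our sets towards balls. The greedy strategy goes back to
Carath\'eodory and Study~\cite{CS}. Arguments of the following kind for measurable sets are
well known (compare \cite{BLL,Vol}, and~\cite{BF} for rates of convergence), and we claim no
novelty for this step. Write $\delta(X)=|X\setminus X'|=\frac12|X\sdiff X'|$.

\begin{lem}\label{gain}
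 Let $X\subseteq K$. Then $\delta(S_vX)\le\delta(X)$ for every $v\ne0$, and for some $v\ne0$
 \[
  \delta(S_vX)\le\delta(X)-\delta(X)^2/|2K|.
 \]
\end{lem}
\begin{proof}
Let $P=X\setminus X'$ and $Q=X'\setminus X$. A line $\ell$ parallel to $v$ meets $S_vX$ and
$X'$ in concentric segments, and meets $Q$ and $Q+v$ in sets of equal length. Hence
\[
 |(S_vX\setminus X')\cap\ell|=\big(|X\cap\ell|-|X'\cap\ell|\big)_+
 =\big(|P\cap\ell|-|Q\cap\ell|\big)_+\le|(P\setminus(Q+v))\cap\ell|,
\]
where $y_+=\max(y,0)$. Integrating over $\ell$ gives
$\delta(S_vX)\le\delta(X)-|P\cap(Q+v)|$. As a function of~$v$, the quantity $|P\cap(Q+v)|$
vanishes outside $2K$ and has integral $|P||Q|=\delta(X)^2$. So it is at least
$\delta(X)^2/|2K|$ for some $v\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{balls}]
For numbers in $[0,1]$ we have $|\prod_i(1-p_i)-\prod_i(1-q_i)|\le\sum_i|p_i-q_i|$. So if
$|C_i|=|A_i|$ and $|D_i|=|B_i|$ for all~$i$, then \eqref{cover} gives
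\begin{equation}\label{cont}
 |V(\bA,\bB)-V(\mathbf C,\mathbf D)|
 \le\sum_i\frac{\|\id_{A_i}*\id_{B_i}-\id_{C_i}*\id_{D_i}\|_1}{|B_i|}
 \le\sum_i\Big(|A_i\sdiff C_i|+\frac{|A_i|}{|B_i|}|B_i\sdiff D_i|\Big).
\end{equation}
A set of finite measure can be approximated by bounded sets of the same measure, so we may
assume that all the $A_i$ and $B_i$ lie in a centred ball~$K$.

Among these $2n$ sets take one with the largest~$\delta$, symmetrize all of them in the direction
that Lemma~\ref{gain} provides for that set, and repeat. If $\Delta_k$ is the sum of the $2n$
values of $\delta$ after $k$ steps, then
\[
 0\le\Delta_{k+1}\le\Delta_k-\frac{\Delta_k^2}{4n^2|2K|},
\]
and so $\Delta_k\to0$. By~\eqref{cont} the successive values of $V$ tend to $V(\bA',\bB')$,
and by Lemma~\ref{steiner} they never increase. Hence $V(\bA,\bB)\ge V(\bA',\bB')$.
\end{proof}

\section{Derivation of Theorem~\ref{bands}}\label{s:bands}

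In the torus, an approximate form of Theorem~\ref{hooks} holds in every dimension. Its proof
combines the identity behind Pollard's induction~\cite{Pol} with an appeal to connectedness like
that of Tao~\cite[Section~2]{Tao}, who builds on an argument of Ruzsa~\cite{Ruz}.
For $A,B\subseteq\T^d$, write $m=\min(|A|,|B|)$ and $\sigma=|A|+|B|$, and for $0\le t<m$ put
\[
 w(t)=\begin{cases}1,&\text{if }t<\sigma-1;\\ \sigma-2t,&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{layers}
 Let $\eps>0$ and $A,B\subseteq\T^d$. There is a measurable family of sets $E_t$, $0\le t<m$,
 such that $|E_t|\ge w(t)-\eps$ and\/ $\id_A*\id_B=\int_0^m\id_{E_t}\,dt$.
\end{lem}
\begin{proof}
We first treat pairs with $\sigma\le1$, by induction on $\lceil m/\eps^2\rceil$. By symmetry we
may assume $|B|=m$. If $m\le\eps$, take a Borel map $\beta\colon[0,m)\to\T^d$ carrying Lebesgue
measure to Lebesgue measure on~$B$, and set $E_t=A+\beta(t)$. (Such a map exists because every
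Borel probability measure on $\T^d$ is the distribution of a Borel function of one uniform
random variable.) The identity holds by the definition of convolution, and
$|E_t|=|A|\ge\sigma-\eps$.

Suppose $m>\eps$. The function $x\mapsto|A\cap(B+x)|$ is continuous and has mean $s=|A||B|$.
As $\T^d$ is connected, it takes the value~$s$. Translating $B$ only translates $\id_A*\id_B$,
so we may assume $|A\cap B|=s$. Splitting $A$ and $B$ along $A\cap B$ and expanding, we find
\[
 \id_A*\id_B=\id_{A\cup B}*\id_{A\cap B}+\id_{A\setminus B}*\id_{B\setminus A}.
\]
For the two pairs on the right, the parameters $(m,\sigma)$ are $(s,\sigma)$ and
$(m-s,\sigma-2s)$. Since $m\le|A|\le1-m$, both $s$ and $m-s$ are at most $m(1-m)<m-\eps^2$.
By induction, these pairs have families $F_t$ and~$G_t$. Set $E_t=F_t$ for $t<s$, and
$E_t=G_{t-s}$ for $s\le t<m$. This family is as required, because
$(\sigma-2s)-2(t-s)=\sigma-2t$.

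If $\sigma>1$, put $s=\sigma-1$ instead. Then $\id_A*\id_B=s+\id_{A^c}*\id_{B^c}$, and the pair
$A^c,B^c$ has parameters $(m-s,\sigma-2s)$, with $\sigma-2s<1$. It therefore has a
family~$G_t$, and we set $E_t=\T^d$ for $t<s$, and $E_t=G_{t-s}$ for $s\le t<m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bands}]
If $A'$ and $B'$ are centred bands with parameters $(m,\sigma)$, then measuring the overlap of
two arcs gives
\[
 \id_{A'}*\id_{B'}(x)=\min\big(m,\ \max(0,\ \sigma-1,\ \sigma/2-\|x_1\|)\big),
\]
where $\|x_1\|$ is the distance from $x_1$ to $0$ in~$\T$. Thus
$E'_t=\{x:\id_{A'}*\id_{B'}(x)>t\}$ is a centred band of volume $w(t)$ for $0\le t<m$, and
$\id_{A'}*\id_{B'}=\int_0^m\id_{E'_t}\,dt$.

Fix $\eps>0$, and choose independent $t_i$, uniform in $[0,|B_i|)$. Let $X_i$ be the set $E_{t_i}$
given by Lemma~\ref{layers} for $A_i,B_i$, and let $Y_i$ be the set $E'_{t_i}$ for $A'_i,B'_i$,
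both being empty if $t_i\ge|A_i|$. Then $|X_i|\ge|Y_i|-\eps$ and the $Y_i$ are nested. So
by~\eqref{cover},
\[
 V(\bA,\bB)=\E\,|\U X_i|\ \ge\ \E\max_i|Y_i|-\eps=\E\,|\U Y_i|-\eps=V(\bA',\bB')-\eps.
\]
Now let $\eps\to0$.
\end{proof}

The proof also evaluates the minimum. When every $A_i$ is $A$ and every $B_i$ is~$B$, it equals
$\E\,w(\min_it_i)$, where we put $w(t)=0$ for $t\ge m$. For instance, if $|B|\le|A|\le1-|B|$
this is $|A|+|B|-\frac{2}{n+1}|B|$, in agreement with \cite[Corollary~1.4]{BBLT}.

\section{Open problems}

Can symmetrization be avoided in Euclidean space as well? It would be enough to construct
directly, for $A,B\subseteq\R^d$, sets $E_t$ with $\id_A*\id_B=\int_0^\infty\id_{E_t}\,dt$ and
$|E_t|=|\{x:\id_{A'}*\id_{B'}(x)>t\}|$, since the proof of Corollary~\ref{line} would then apply
as it stands. We know of no such direct construction for $d\ge2$.

On the line, that proof gives the exact formula
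\[
 V(\bA,\bB)-V(\bA',\bB')=\E\big(|\U X_i|-\max_i|X_i|\big).
\]
Thus near-equality says that the sets $X_i$ are usually almost contained in the largest of them.
Does this lead to an elementary proof of the one-dimensional case of the sharp stability theorem
in~\cite{BBLT}?

\end{document}
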